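\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ub}{\underline b}
\newcommand{\ob}{\overline b}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar s}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1:} \textsl{#2}}

\begin{document}
\title{Rigidity of the pure power for NLS equations\\ with mass critical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
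\maketitle

\begin{abstract}
We consider $-\Delta u+\mu u=g(u)$ in $\R^N$, $N\ge2$, at the critical mass, for a continuous $g$ which behaves like $s^{1+4/N}$ at zero and at infinity. Cingolani, Gallo, Ikoma and Tanaka attached to this problem two minimax values $\ub\le0\le\ob$, and conjectured that both vanish only for the pure power. We prove this conjecture in every dimension and with no additional hypothesis. We also show, by an explicit example in each dimension $N\ge5$, that their existence theorems are false without the Liouville condition on the zero mass equation.
\end{abstract}

\noindent\textbf{MSC2020:} 35J20, 35J91, 35Q55, 35R30.

\noindent\textbf{Key words:} normalized solutions, $L^2$-critical exponent, rigidity, complete Bernstein functions, zero mass problem.

\section{Introduction}

Let $N\ge2$ and $p=1+\frac4N$. Denote by $\omega_\mu=\mu^{N/4}\omega_1(\mu^{1/2}\cdot)$ the positive radial solution in $H^1(\R^N)$ of $-\Delta\omega+\mu\omega=\omega^p$. Its mass $m_1=\frac12\|\omega_\mu\|_2^2$ does not depend on $\mu>0$. This paper concerns the equation
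\begin{equation}\label{eq}
-\Delta u+\mu u=g(u)\quad\text{in }\R^N
\end{equation}
and the normalized problem
\begin{equation}\label{main}
(\mu,u)\in\R\times H^1(\R^N)\ \text{ solves \eqref{eq}},\qquad \tfrac12\|u\|_2^2=m_1 .
\end{equation}
We write $h(s)=g(s)-|s|^{p-1}s$, and $G,H$ for the primitives of $g,h$ vanishing at $0$. Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT1,CGIT2} studied \eqref{main} under the following conditions.
\begin{itemize}
\item[(g0)] $g\in C(\R)$ is odd.
\item[(g1)] $h(s)=o(s^p)$ as $s\to0^+$, and $h(s)=o(s)$ as $s\to\infty$.
\item[(g2)] $-\Delta u=g(u)$ has no positive radial solution with $u\in L^{p+1}(\R^N)$ and $\nabla u\in L^2(\R^N)$.
\end{itemize}
For the case in which $g(s)/s^p$ has different limits at $0$ and $\infty$, see \cite{JZZ,Sch}.

To recall their results, let $E=H^1_r(\R^N)$ be the space of radial $H^1$ functions, and set
\[
\cI(u)=\tfrac12\|\nabla u\|_2^2-\intRN G(u)\,dx,\qquad \cS_0=\{u\in E\mid\tfrac12\|u\|_2^2=m_1\},\qquad d=\inf_{\cS_0}\cI .
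\]
For $\mu>0$ let $a(\mu)$ be the least value of the action $\cI(u)+\frac\mu2\|u\|_2^2$ among nontrivial solutions of \eqref{eq}. Solutions attaining it are called ground states. Put $b(\lambda)=a(e^\lambda)-e^\lambda m_1$. In \cite{CGIT1} a mountain pass value $\ub$ and a linking value $\ob$ are defined for the Lagrangian $\cI(u)+e^\lambda(\frac12\|u\|_2^2-m_1)$ on $\R\times E$. We shall not need their definitions, only that under (g0) and (g1)
\begin{equation}\label{three}
\ub=\inf_\R b\le0\le\tilde b:=\sup_\R b\le\ob,\qquad \lim_{\lambda\to\pm\infty}b(\lambda)=0 .
\end{equation}
Under (g0) and (g1), the following facts are known.
\begin{itemize}
\item If (g2) holds, then \eqref{main} has a positive solution \cite[Theorem 1.1]{CGIT1}. If moreover $\ob>0$, there is one at the level $\ob$. Condition (g2) is automatic for $N\le4$ \cite[Proposition 1.2]{CGIT1}.
\item Each of the cases $\ub<0<\ob$, $\ub=0<\ob$, $\ub<0=\ob$ and $\ub=0=\ob$ occurs, the last one for the pure power \cite[Theorem 1.5]{CGIT2}.
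\item One has $d=\ub$, and a positive minimizer exists if $d<0$ \cite[Theorem 1.6]{CGIT2}.
\item If (g2) holds and $\tilde b>0$, then existence persists under small perturbations of $g$ \cite[Theorem 1.12]{CGIT2}.
\end{itemize}

Both \cite[Section 1.3]{CGIT1} and \cite[Section 1]{CGIT2} state the conjecture that $\ub=0=\ob$ holds for no other nonlinearity than the pure power. The closest result we know is \cite[Proposition 3.1]{CGIT2}, which gives this when $H$ does not change sign. Our first goal is to prove the conjecture in full.

\begin{Theorem}\label{T1}
Let $N\ge2$ and assume {\rm(g0)} and {\rm(g1)}. Then $\ub=0=\ob$ if and only if $g(s)=|s|^{p-1}s$ for all $s\in\R$.
\end{Theorem}

The precise behaviour of $g$ at infinity is irrelevant here. Consider the following weakening of (g1), where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$.
\begin{itemize}
\item[(g1$'$)] $h(s)=o(s^p)$ as $s\to0^+$, $\ \sup_{s>0}G(s)/s^2=\infty$, and $|g(s)|\le C(s^p+s^q)$ on $(0,\infty)$ for some $q\in[p,2^*-1)$.
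\end{itemize}

\begin{Theorem}\label{T2}
Let $N\ge2$ and assume {\rm(g0)} and {\rm(g1$'$)}. If $a(\mu)=m_1\mu$ for all $\mu>0$, then $g(s)=|s|^{p-1}s$.
\end{Theorem}

\begin{Corollary}\label{cor}
Assume {\rm(g0)}, {\rm(g1)} and $h\not\equiv0$.
\begin{itemize}
\item[\rm(i)] As $\mu$ ranges over $(0,\infty)$, the ground states of \eqref{eq} do not all have the same mass.
\item[\rm(ii)] Either $d<0$, or the hypothesis $\tilde b>0$ of \cite[Theorem 1.12]{CGIT2} holds.
\item[\rm(iii)] If {\rm(g2)} holds, then \eqref{main} has a positive solution with $\cI(u)\ne0$.
\end{itemize}
\end{Corollary}

Our second goal is to decide whether (g2) is needed for existence. It cannot be dropped in any dimension in which it is not automatic.

\begin{Theorem}\label{T3}
Let $N\ge5$. For all sufficiently small $\gamma>0$, the odd function given by
\begin{equation}\label{ex}
g(s)=s^p-\frac{s^{3-\gamma}}{e^{-2/\gamma}+s^2}\qquad(s\ge0)
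\end{equation}
satisfies {\rm(g0)} and {\rm(g1)}, and \eqref{main} has no positive solution.
\end{Theorem}

In this example $H<0$ on $(0,\infty)$, so $\tilde b>0$ by \cite[Proposition 3.1]{CGIT2}. Thus (g2) can be removed neither from \cite[Theorem 1.1]{CGIT1} nor from \cite[Theorem 1.12]{CGIT2}. We make no claim about sign-changing solutions.

Let us outline the proof of Theorem \ref{T2}. Linearizing $a(\mu)=m_1\mu$ at the pure power gives the Volterra equation $\intRN H(\omega_\mu)\,dx=0$. We show that it has only the trivial solution, using a description of $\omega_1$ by complete Bernstein functions. This equation loses $N/2$ derivatives while $g$ is only continuous, so the implicit function theorem is not available. Instead we use complex solutions of the radial equation to show that, at each small scale, certain averages of $h$ are close to a holomorphic function. This yields a local rigidity result. Finally, a sliding argument shows that the ground states cannot jump to another branch as $\mu$ increases.

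Some of the tools are classical. We take the value of the solution as independent variable, as in the uniqueness theory of Peletier and Serrin \cite{PS}. Our blow-up argument is in the spirit of Simon \cite{Si}. Cutting and pasting minimizers is familiar from symmetry proofs such as \cite{Ma}.

Section \ref{S2} contains preliminaries, and Section \ref{S3} treats the linearized problem. Section \ref{S4} studies the radial equation near the power case. Local rigidity is proved in Section \ref{S5}, Theorems \ref{T1} and \ref{T2} in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}.

\section{Preliminaries}\label{S2}

Throughout, $\nu=N/2\ge1$, so that $p=1+2/\nu$. For $\alpha>0$ we denote by $J^\alpha\varphi(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}\varphi(\tau)\,d\tau$ the Riemann--Liouville integral, and $J^0=\mathrm{id}$. Recall that $J^\alpha J^\beta=J^{\alpha+\beta}$. In particular $J^\alpha$ is injective.

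\medskip\noindent\textbf{I. Power case.}
Let $\cI_0$ be the functional $\cI$ for $h=0$. The sharp Gagliardo--Nirenberg inequality \cite{We} and the Pohozaev identity give
\begin{equation}\label{GN}
\cI_0\ge0\ \text{ on }\cS_0,\qquad\cI_0(\omega_\mu)=0,\qquad\|\nabla\omega_\mu\|_2^2=N\mu m_1 .
\end{equation}
Define $\mu_*\in(0,1)$ by $\omega_{\mu_*}(0)=1$, and set
\[
W=\omega_{\mu_*},\qquad L=-\Delta+\mu_*-pW^{p-1},\qquad\Lambda=\partial_\mu\omega_\mu|_{\mu=\mu_*}.
\]
Then $L\Lambda=-W$, $\Lambda(0)>0$ and $\intRN W\Lambda\,dx=0$. By Kwong's theorem \cite{Kw} (see also \cite[Section 5]{Fr}), $\omega_\mu$ is the only positive radial solution of its equation which tends to $0$ at infinity, and $L$ is invertible on radial $L^2$ functions.

\medskip\noindent\textbf{II. Scaling.}
For $t>0$, the change
\begin{equation}\label{scale}
g\mapsto t^{-p}g(t\,\cdot),\qquad u\mapsto t^{-1}u(t^{-2/N}\cdot),\qquad\mu\mapsto t^{-4/N}\mu
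\end{equation}
preserves \eqref{eq} and the mass. It also preserves the hypothesis of Theorem \ref{T2}, which we denote by
\begin{itemize}
\item[$(*)$] (g0) and (g1$'$) hold, and $a(\mu)=m_1\mu$ for all $\mu>0$.
\end{itemize}

\noindent\textbf{III. Ground states.}
Assume (g0) and (g1$'$). By \cite{BGK,BL,JT}, for each $\mu>0$ the set $\cG_\mu$ of positive, radial, nonincreasing ground states is nonempty, and
\begin{equation}\label{poh}
a(\mu)=\min\Big\{\tfrac1N\|\nabla v\|_2^2\ \Big|\ v\in E\setminus\{0\},\ \intRN G(v)\,dx=\tfrac{N-2}{2N}\|\nabla v\|_2^2+\tfrac\mu2\|v\|_2^2\Big\}.
\end{equation}
The constraint is the Pohozaev identity, and each $u\in\cG_\mu$ attains the minimum.

\begin{Lemma}\label{gs}
Assume $(*)$.
\begin{itemize}
\item[\rm(i)] $\cI\ge0$ on $\cS_0$.
\item[\rm(ii)] Each $u\in\cG_\mu$ satisfies $u\in\cS_0$, $\|\nabla u\|_2^2=N\mu m_1$, $\cI(u)=0$ and
\begin{equation}\label{k}
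\intRN h(u)u-(p+1)H(u)\,dx=0 .
\end{equation}
\item[\rm(iii)] $\sup_{u\in\cG_\mu}u(0)\to0$ as $\mu\to0$. If $u_n\in\cG_{\mu_n}$ and $\mu_n\to\mu>0$, then a subsequence converges in $E$ and in $C^1_{\rm loc}$ to an element of $\cG_\mu$.
\end{itemize}
\end{Lemma}

\begin{proof}
We claim that for all $v\in E$
\begin{equation}\label{ineq}
\intRN G(v)\,dx\le c(v)\|\nabla v\|_2^2,\qquad c(v):=\frac{N-2}{2N}+\frac{\|v\|_2^2}{2Nm_1}.
\end{equation}
Suppose that this fails for some $v$, and take $\mu=\|\nabla v\|_2^2/(Nm_1)$. The left side of the constraint in \eqref{poh} exceeds the right side at $v$, and is smaller at $tv$ for small $t>0$. So some $tv$ with $0<t<1$ is admissible, and $a(\mu)\le t^2m_1\mu$, a contradiction. Since $c=\frac12$ on $\cS_0$, (i) follows.

If $u\in\cG_\mu$, then $\|\nabla u\|_2^2=N\mu m_1$ and equality holds in \eqref{ineq}. Taking the first variation, we get $-2c(u)\Delta u+\mu u=g(u)$. Hence $c(u)=\frac12$, so $u\in\cS_0$ and $\cI(u)=0$. Moreover $\int g(u)u\,dx=(N+2)\mu m_1=(p+1)\int G(u)\,dx$, which is \eqref{k}.

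For bounded $\mu$, the functions $v=\mu^{-N/4}u(\mu^{-1/2}\cdot)$ are bounded in $E$ by (ii), and they satisfy $|-\Delta v+v|\le C(v^p+v^q)$. Now (iii) follows from subcritical elliptic regularity and the compactness of the embedding $E\subset L^{p+1}\cap L^{q+1}$.
\end{proof}

\section{The linearized problem}\label{S3}

We first describe the distribution function of $W$.

\begin{Lemma}\label{series}
There are $c_0>0$ and real numbers $d_j$, with $d_0=1$ and $\sum_{j\ge1}d_j^2\le e-1$, such that
\[
|\{W>y^\nu\}|=c_0\,y^{-\nu}\sum_{j\ge0}d_j(1-y)^{\nu+j}\qquad\text{for }0<y<1 .
\]
\end{Lemma}

\begin{proof}
Let $\cK$ be the set of holomorphic functions $k$ on $\C\setminus(-\infty,0]$ which are positive on $(0,\infty)$, satisfy $\operatorname{Im}k\ge0$ in the upper half-plane, and have $k(1)=1$. These are the normalized complete Bernstein functions. By \cite[Chapter 6]{SSV} they are exactly the functions
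\begin{equation}\label{rep}
k(z)=\int_{[0,1]}\frac{z}{t+(1-t)z}\,d\pi(t),\qquad\pi\text{ a probability measure}.
\end{equation}
Thus $\cK$ is convex, and compact for locally uniform convergence. Its elements have no zeros. They satisfy $0\le\arg k(z)\le\arg z$ for $\operatorname{Im}z>0$, and $1\le k(z)\le z$ for $z\ge1$. In each sector $|\arg z|\le\vartheta<\pi$ they obey a uniform bound $|k(z)|\le C_\vartheta(1+|z|)$.

\step{Step 1}{A fixed point in $\cK$.}
For $k\in\cK$ define
\[
R(z)=\int_0^1k\big(1+t^2(z-1)\big)^{-1/2}dt,\qquad B=\frac{\sqrt k}{R},\qquad S(z)=(2\nu-1)\int_1^\infty B(tz)\,t^{-2\nu-2}dt .
\]
For $\operatorname{Im}z>0$ we have $R(z)\neq0$ and $-\frac12\arg z\le\arg R(z)\le0$. Hence $B\in\cK$ and $zR^2\in\cK$, and then $S/S(1)\in\cK$. The linear map $S\mapsto T$, where
\[
T(z)=\frac{zS(z)-S(1)}{z-1},
\]
sends $\frac z{t+(1-t)z}$ to $\frac{z+t}{t+(1-t)z}$. The latter has nonnegative coefficients and determinant $t^2\ge0$. So, by \eqref{rep}, $T$ is a positive multiple of an element of $\cK$. Put
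\[
\alpha=\min\{1,1/T(1)\},\qquad\beta=\tfrac12\big(1-\alpha T(1)\big)\ge0 .
\]
The map $k\mapsto\alpha T+\beta(z+1)$ sends $\cK$ to itself, and it is continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $k$, which we now fix.

\step{Step 2}{The fixed point describes $W$.}
We have $z(zS)'=(2\nu+2)zS-(2\nu-1)zB$. Therefore the function $F=(z-1)k=\alpha(zS-S(1))+\beta(z^2-1)$ satisfies
\[
\tfrac12zF'-(\nu+1)F+\alpha(\nu-\tfrac12)zB+\nu\beta z^2=\kappa,\qquad\kappa:=(\nu+1)(\alpha S(1)+\beta)>0 .
\]
Define $U:[0,\infty)\to[1,\infty)$ by
\[
r=\int_1^{U}\frac{dz}{2\sqrt{F(z)}}=\sqrt{U-1}\,R(U).
\]
Since $1\le k(z)\le z$, the function $U$ is defined for all $r$, and $U\ge1+r^2$. It is an analytic function of $r^2$. From $U'^2=4F(U)$, $U''=2F'(U)$ and $U'/r=2B(U)$ we get
\begin{equation}\label{U}
U\Big(U''+\alpha\frac{N-1}rU'\Big)-(\nu+1)U'^2+4\nu\beta U^2=4\kappa .
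\end{equation}
Equivalently, $u=U^{-\nu}$ solves
\[
u''+\alpha\frac{N-1}ru'=4\nu^2\beta u-4\nu\kappa u^p .
\]
If $\beta=0$, then $-r^{\alpha(N-1)}u'$ is positive and increasing. So $-u'\ge cr^{1-N}$ and $u\ge c'r^{2-N}$ for $r\ge1$, contradicting $u\le r^{-N}$. Hence $\beta>0$, which forces $\alpha=1$. Since $u(0)=1$, Kwong's theorem gives $u(r)=W(\sqrt{4\nu\kappa}\,r)$.

\step{Step 3}{Conclusion.}
Since $zR^2\in\cK$, we can write $R(z)^2=\int\frac{d\pi(t)}{1+(1-t)(z-1)}$. Let $c=\int(1-t)\,d\pi=-(R^2)'(1)$. Then $U=1+r^2+cr^4+O(r^6)$, and the terms of order $r^2$ in \eqref{U} give
\[
c=\frac{1-2\nu\beta}{2(\nu+1)}<\frac1{2\nu}.
\]
For $\operatorname{Re}z>\frac12$ we have $|1+(1-t)(z-1)|^{-1}\le(1-\frac{1-t}2)^{-1}\le1+(1-t)$. Hence $|R(z)|^N\le(1+c)^\nu\le e^{1/2}$ in this half-plane. So the function $R(\frac1{1-w})^N=\sum d_jw^j$ is bounded by $e^{1/2}$ in the unit disc. Thus $d_0=1$ and, by Parseval's identity, $\sum_{j\ge0}d_j^2\le e$. Finally, $\{u>y^\nu\}$ is the ball of radius $\sqrt{1/y-1}\,R(1/y)$.
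\end{proof}

\begin{Proposition}\label{liou}
Let $H\in C([0,1])$ satisfy $|H(s)|\le s^{p+1}$ and $\intRN H(\omega_\mu)\,dx=0$ for all $\mu\in(0,\mu_*)$. Then $H\equiv0$.
\end{Proposition}

\begin{proof}
The hypothesis says that $\intRN H(cW)\,dx=0$ for $0<c<1$. Let $0<t<1$ and integrate with respect to $dc/c$ over $(0,t^\nu)$. Fubini's theorem gives
\[
\int_0^1H\big((ty)^\nu\big)\,|\{W>y^\nu\}|\,\frac{dy}y=0 .
\]
Put $\varphi(t)=t^{-\nu-1}H(t^\nu)$, so that $|\varphi(t)|\le t^{\nu+1}$, and
\[
\varphi_j(t)=\int_0^1\varphi(ty)(1-y)^{\nu+j}dy=t^{-\nu-j-1}\int_0^t\varphi(\tau)(t-\tau)^{\nu+j}d\tau .
\]
By Lemma \ref{series}, $\sum_{j\ge0}d_j\varphi_j=0$ on $(0,1)$. Let $n_j=\sup_{0<t<1}t^{-\nu-1}|\varphi_j(t)|\le1$. The identity
\[
t^{\nu+j+1}\varphi_j(t)=(\nu+j)\int_0^t\tau^{\nu+j}\varphi_{j-1}(\tau)\,d\tau
\]
gives $n_j\le\frac{\nu+j}{2\nu+j+2}\,n_{j-1}$. This factor is at most $\frac12$ for $j=1$ and at most $\frac j{j+2}$ for $j\ge2$. Hence $n_j\le\beta_jn_0$ for $j\geq1$, where $\beta_j=\frac3{(j+1)(j+2)}$. We have $\sum_{j\ge1}\beta_j^2\le\frac14+\frac14\sum_{j\ge2}\beta_j=\frac12$. Therefore
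\[
n_0\le\sum_{j\ge1}|d_j|\,n_j\le\sqrt{\frac{e-1}2}\;n_0 .
\]
Since $e<3$, we get $n_0=0$. Thus $J^{\nu+1}\varphi=0$, and $\varphi=0$.
\end{proof}

\section{The radial equation near the power case}\label{S4}

In this section $g$ is continuous and
\begin{equation}\label{small}
|h(s)|\le\eta s^p\quad\text{for }0\le s\le1,
\end{equation}
with $\eta$ small. Constants and smallness conditions depend only on $N$, unless otherwise stated. By a \emph{profile} we mean a positive, radial, nonincreasing solution $u\in E$ of \eqref{eq}, for some $\mu>0$, whose \emph{height} $\bs=u(0)$ is at most $1$.

\subsection{The level as independent variable}

\begin{Lemma}\label{close}
As $\eta\to0$, we have $\bs^{-4/N}\mu\to\mu_*$ and $\bs^{-1}u(\bs^{-2/N}\cdot)\to W$ in $C^1_{\rm loc}$, uniformly over all profiles. For small $\eta$, every profile satisfies $u'<0$ on $(0,\infty)$.
\end{Lemma}

\begin{proof}
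By \eqref{scale} we may assume $\bs=1$. Then $\mu\le1+\eta$, by the equation at the origin. The quantity $\frac12u'^2+G(u)-\frac\mu2u^2$ is nonincreasing and tends to $0$, so it is nonnegative. Any sequence of profiles with $\eta\to0$ therefore has a subsequence converging in $C^1_{\rm loc}$ to a positive nonincreasing solution of $-\Delta w+\mu_\infty w=w^p$, with $w(0)=1$ and $\mu_\infty\ge0$. The limit $l=w(\infty)$ satisfies $l^p=\mu_\infty l$ and $\frac{l^{p+1}}{p+1}\ge\frac{\mu_\infty}2l^2$, so $l=0$. The subcritical Lane--Emden equation has no positive radial solution, so $\mu_\infty>0$. Hence $w=W$.

If $u'(r)=0$ for some $r>0$, then also $u''(r)=0$. At $s=u(r)$ we get $g(s)=\mu s$ and $G(s)\ge\frac12sg(s)$. This contradicts \eqref{small} for small $\eta$.
\end{proof}

We may thus regard $r$ and $\phi=-u'(r)$ as functions of $s=u(r)\in(0,\bs)$. With a dot for $d/ds$,
\begin{equation}\label{ode1}
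\dot r=-\frac1\phi,\qquad\frac d{ds}\Big(\frac{\phi^2}2+G(s)-\frac\mu2s^2\Big)=(N-1)\frac\phi r .
\end{equation}
We also use $\xi=r^2/2$, $\psi=\phi/r$, $V=\xi^\nu$ and $f(s)=g(s)-\mu s$. Then
\begin{equation}\label{ode2}
\dot\xi=-\frac1\psi,\qquad\dot\psi=\frac{N\psi-f}{2\xi\psi}.
\end{equation}
These systems are holomorphic in the unknowns and in $\mu$, although $g$ is only continuous. We shall use complex solutions, but $s$ will always be real.

For a profile, $V(s)$ is a fixed multiple of $|\{u>s\}|$, and $N\psi(s)$ is the mean of $f(u)$ over $\{u>s\}$. Put $\psi_*=(1-\mu_*)/N$. By Lemma \ref{close}, as $\delta+\eta\to0$ we have, uniformly for $1-\delta\le s<\bs\le1$,
\begin{equation}\label{top}
\psi\to\psi_*,\qquad\xi\dot\psi\to0,\qquad
\frac{d^j}{ds^j}\Big[V-\Big(\frac{\bs-s}{\psi_*}\Big)^\nu\Big]=o\big((\bs-s)^{\nu-j}\big)\quad(j=0,1,2).
\end{equation}

\begin{Lemma}\label{tail}
There are $s_0\in(0,\frac12)$ and a neighbourhood $\cO\subset\C^2$ of $(\tau_*,\mu_*)$, where $W(\tau_*)=s_0$, with the following properties. For $\eta\le1$ and $(\tau,\mu)\in\cO$, system \eqref{ode1} has exactly one solution on $(0,s_0]$ such that
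\[
r(s_0)=\tau,\qquad|\phi/s-\sqrt{\mu_*}|\le\tfrac12\sqrt{\mu_*}.
\]
It is holomorphic in $(\tau,\mu)$, and
\begin{equation}\label{log}
|r|\le C|\log s|,\qquad|V^{(j)}|\le Cs^{-j}|\log s|^N\quad(j=0,1,2).
\end{equation}
As $\eta\to0$, $\phi/s$ converges uniformly to its counterpart for $h=0$. For small $\eta$, each profile with $\bs>s_0$ and $(r(s_0),\mu)\in\cO$ is one of these solutions.
\end{Lemma}

\begin{proof}
For $\chi=\phi/s$ the problem reads
\[
\chi(s)=\Big(\mu-\frac{2G(s)}{s^2}+\frac{2(N-1)}{s^2}\int_0^s\frac{t\chi(t)}{r(t)}\,dt\Big)^{1/2},\qquad r(s)=\tau+\int_s^{s_0}\frac{dt}{t\chi(t)} .
\]
On the ball $\|\chi-\sqrt{\mu_*}\|_\infty\le\frac12\sqrt{\mu_*}$ we have $\operatorname{Re}r\ge\frac12\tau_*+c\log(s_0/s)$. So the map $\chi\mapsto1/r$ and its Lipschitz constant are $O(1/\tau_*)$ in the supremum norm. Since $\tau_*\to\infty$ as $s_0\to0$, the right side is a contraction of this ball when $s_0$ and $\cO$ are small. This gives existence, uniqueness and the dependence on the parameters. Also $\dot\phi=O(1)$ by \eqref{ode1}, and \eqref{log} follows.

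A profile satisfies the same integral equation. Hence $\chi^2\ge\mu-2G/s^2$. Moreover $m(s)=\sup_{(0,s]}\phi$ satisfies $m^2\le\mu s^2+2(N-1)sm/\tau$, so $\chi\le\sqrt\mu+2(N-1)/\tau$. Thus $\chi$ lies in the ball.
\end{proof}

We call these solutions, and their continuations to $s>s_0$, \emph{decaying}. For $h=0$ and real parameters they correspond to functions $u(r;\tau,\mu)$, whose derivatives in the parameters are $\partial u=\phi\,\partial r$. By \eqref{log} and Cauchy's estimates, these derivatives decay exponentially as $r\to\infty$.

\subsection{Uniqueness for given frequency and mass}

\begin{Lemma}\label{uniq}
If $\eta$ is small, two profiles with the same frequency and the same mass coincide.
\end{Lemma}

\begin{proof}
Otherwise there is a sequence of pairs of distinct profiles with $\eta\to0$; we omit the index. By \eqref{scale} we may assume that their heights are $1$ and $1-\ell$, with $\ell\ge0$. By Lemma \ref{close}, $\mu\to\mu_*$, $\ell\to0$, and both profiles tend to $W$. Write $[X]$ for the difference of a quantity $X$ between the two profiles, and set $V=0$ above the height. Let $\tau=r(s_0)$. Lemma \ref{tail} and uniqueness for \eqref{ode1} give $[\tau]\ne0$. Equality of the masses means that
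\begin{equation}\label{mass}
\int_0^1s\,\frac{[V]}{[\tau]}\,ds=0 .
\end{equation}
By holomorphic dependence, $[V]/[\tau]\to\partial_\tau V$ pointwise in $(0,1)$, where the derivative is taken for $h=0$ at $(\tau_*,\mu_*)$. On each interval $(0,1-\delta]$ the quotient is eventually bounded by $C_\delta(1+|\log s|)^N$.

To bound it near $s=1$, let $\vartheta>0$ be small. By \eqref{top} there is $\delta>0$ such that eventually $|\psi-\psi_*|+|f/N-\psi_*|\le\vartheta$ for $s\ge1-\delta$, for both profiles. With $P=V(\psi-\psi_*)$, system \eqref{ode2} becomes
\[
\dot V=-\frac{\nu V^{1-1/\nu}}{\psi_*+P/V},\qquad\dot P=\Big(\frac fN-\psi_*\Big)\dot V .
\]
For $1-\delta\le s<1-2\ell$, both values of $\xi$ are comparable to $1-s$. Since $V^{1-1/\nu}$ is nondecreasing in $V$, we obtain there
\[
[\dot V]=-c(s)[V]+O\Big(\frac{|[P]|+\vartheta|[V]|}{1-s}\Big),\qquad0\le c(s)\le\frac C{1-s},\qquad|[\dot P]|\le\vartheta|[\dot V]| .
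\]
Hence $\Theta=\sqrt\vartheta\,|[V]|+|[P]|$ satisfies $\dot\Theta\le C\sqrt\vartheta\,\Theta/(1-s)$ almost everywhere. Fix $\vartheta$ with $C\sqrt\vartheta\le\frac12$. As $\Theta(1-\delta)=O(|[\tau]|)$, we get
\[
|[V](s)|\le C(1-s)^{-1/2}|[\tau]| .
\]
This bound extends to $1-2\ell\le s<1$, because there $|[V]|\le C\ell^\nu\le C'|[V](1-2\ell)|$ by \eqref{top}.

We can now pass to the limit in \eqref{mass}. We find $\int_0^\infty Wv\,r^{N-1}dr=0$, where $v=\partial_\tau u$ is a nontrivial, exponentially decaying solution of $Lv=0$ in $r>0$. Since $L$ is invertible on radial functions, $v$ is singular at the origin, that is, $\lim_{r\to0}r^{N-1}v'\ne0$. But $L\Lambda=-W$ and Green's formula give
\[
\int_0^\infty Wv\,r^{N-1}dr=\Lambda(0)\lim_{r\to0}r^{N-1}v'(r)\ne0,
\]
a contradiction.
\end{proof}

\subsection{Complex solutions near the top}

Let $w(\xi;\bs,\mu)$ be the radial solution of $-\Delta w+\mu w=w^p$ with $w(0)=\bs$, written in the variable $\xi$. It is holomorphic near $(0,1,\mu_*)$, by the contraction principle applied to $w_\xi(\xi)=-\frac12\int_0^1t^{\nu-1}(w^p-\mu w)(t\xi)\,dt$. Since $\partial_{\bs}w=1$ at $\xi=0$, we can eliminate $\bs$ and write $-w_\xi=\Pi(w,\xi,\mu)$. The function $\Pi(s,\xi,\mu)$ is holomorphic near $(1,0,\mu_*)$, and
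\[
\Pi(1,0,\mu_*)=\psi_*,\qquad2\xi(\Pi_\xi-\Pi\,\Pi_s)+N\Pi=s^p-\mu s .
\]
For a solution of \eqref{ode2} with $(s,\xi,\mu)$ near $(1,0,\mu_*)$, define
\[
Z=N\big(\psi-\Pi(s,\xi,\mu)\big),\qquad Q=VZ .
\]
If the solution is decaying, define also
\[
D(s)=sQ(s)-\int_0^sh(t)\big(t\dot V+(p+1)V\big)\,dt .
\]
The equation for $\Pi$ gives $\psi\dot Z=\nu(Z-h)/\xi-\Pi_sZ$. Therefore
\begin{equation}\label{QD}
\dot Q=h\dot V-\frac{\Pi_s}\psi\,Q,\qquad\dot D=\Big(1-\frac{s\Pi_s}\psi\Big)Q-(p+1)hV .
\end{equation}
For a profile of height close to $1$ we have $Q(\bs)=0$, and \eqref{k} is equivalent to $D(\bs)=0$.

\begin{Lemma}\label{box}
There are $\delta_0,\rho>0$ and a disc $\Omega\subset\C$ centred at $\mu_*$ such that the following holds for small $\eta$. Let $0<\delta\le\delta_0$ and
\[
(y,z)\in\cB:=\{|y-1|\le\tfrac12,\ |z|\le\rho\}\subset\C^2 .
\]
Then there is exactly one $\mu\in\Omega$ for which the solution of \eqref{ode2} with
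\begin{equation}\label{data}
\xi(1-\delta)=\delta y/\psi_*,\qquad Z(1-\delta)=z
\end{equation}
is decaying. This solution is holomorphic in $(y,z)$. It satisfies $|\psi_*/\psi-1|\le\frac1{10}$ on $[1-2\delta_0,1-\delta]$, and $V,\dot V,\ddot V$ are bounded on $[s_0,1-\delta]$, locally uniformly in $\delta>0$.
\end{Lemma}

\begin{proof}
Let $\mu$ be close to $\mu_*$, and solve \eqref{ode2}, \eqref{data} for decreasing $s$. As long as $|\psi_*/\psi-1|\le\frac1{10}$, we have $|\psi_*\xi-(1-s)|\le\frac12(1-s)$. Then \eqref{QD} gives $|Q|\le C(\delta^\nu|z|+\eta(1-s)^\nu)$, so
\[
|Z|\le C(|z|+\eta).
\]
Since $\psi=\Pi+Z/N$, the bound on $\psi$ persists down to a fixed level $1-\delta_*$, provided that $\delta_*$, $|z|$, $\eta$ and $|\mu-\mu_*|$ are small. We take $\delta_0\le\delta_*/2$.

As $(\delta,z,\eta)\to0$, the function $\xi$ converges, uniformly in $y$ and $\mu$, to the solution of $\dot\xi=-1/\Pi(s,\xi,\mu)$ with $\xi(1)=0$. This solution corresponds to $w(\cdot\,;1,\mu)$, which is $W$ when $\mu=\mu_*$. So, if $\Omega$ and then $\delta_0,\rho,\eta$ are small, the solution extends to $s_0$, stays close to that of $W$ on $[s_0,1-\delta_*]$, and has $(r(s_0),\mu)\in\cO$.

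Let $\mathcal F(\mu)$ be the difference between its value $\phi(s_0)$ and the value given by Lemma \ref{tail} for the parameters $(r(s_0),\mu)$. The solution is decaying exactly when $\mathcal F(\mu)=0$. As $(\delta,z,\eta)\to0$, $\mathcal F$ converges uniformly on $\overline\Omega$ to the corresponding function $\mathcal F_0$ for $w(\cdot\,;1,\mu)$ and $h=0$. Clearly $\mathcal F_0(\mu_*)=0$.

This zero is simple. Otherwise $v=\partial_\mu w(\cdot\,;1,\mu_*)$ would have the same Cauchy data at $r=\tau_*$ as the derivative of a family of decaying solutions, so it would decay exponentially. Since $Lv=-W$, this would give $v=\Lambda$, whereas $v(0)=0<\Lambda(0)$. Choose $\Omega$ so that $\mu_*$ is the only zero of $\mathcal F_0$ in $\overline\Omega$. Rouch\'e's theorem and the implicit function theorem complete the proof.
\end{proof}

\section{Local rigidity}\label{S5}

This section is devoted to the following result.

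\begin{Proposition}\label{local}
There is $\eta_0=\eta_0(N)>0$ with the following property. Assume $(*)$. Let $s_1,\mu_1>0$ be such that $|h(s)|\le\eta_0s^p$ on $[0,s_1]$, and $u(0)\le s_1$ whenever $u\in\cG_\mu$ and $\mu\le\mu_1$. Then $h=0$ on $[0,\omega_{\mu_1}(0)]$.
\end{Proposition}

\subsection{Normalization}

Suppose that the hypotheses hold with a small number $\eta$ in place of $\eta_0$, and that the conclusion fails. By Lemmas \ref{gs} and \ref{uniq} and by \eqref{scale}, for $\mu\le\mu_1$ the set $\cG_\mu$ consists of a single function $u_\mu$. It depends continuously on $\mu$, and $u_\mu(0)\to0$ as $\mu\to0$. Replace $s_1$ by $\max_{\mu\le\mu_1}u_\mu(0)$. Then $h\not\equiv0$ on $[0,s_1]$, since otherwise $u_{\mu_1}=\omega_{\mu_1}$ and the conclusion would hold. Hence
\[
\eps:=\sup_{0\le s<t\le s_1}\frac{|H(t)-H(s)|}{t^{p+1/2}(t-s)^{1/2}}\in(0,\eta].
\]
Choose $s<t$ for which the quotient is at least $\eps/2$. Apply \eqref{scale}, which leaves the quotient invariant, so that $t=1$. Redefine $\mu_1$ as the first frequency with $u_{\mu_1}(0)=1$.

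We are now in the following situation. Conditions $(*)$ and \eqref{small} hold. The functions $u_\mu$, $0<\mu\le\mu_1$, form a continuous family of profiles whose heights fill $(0,1]$. For $s,t\in[0,1]$,
\begin{equation}\label{hold}
|H(s)|\le\eps s^{p+1},\qquad|H(s)-H(t)|\le\eps|s-t|^{1/2}.
\end{equation}
Finally, for some $\ell\in(0,1]$,
\begin{equation}\label{lower}
|H(1)-H(1-\ell)|\ge\tfrac12\eps\ell^{1/2}.
\end{equation}
We shall show that this is impossible for small $\eta$. For $0<\delta\le1$ put $\eps_\delta=\min\{\eta,\eps\delta^{-1/2}\}$. This is nonincreasing in $\delta$, it lies in $[\eps,\eta]$, and
\begin{equation}\label{osc}
|H(s)-H(t)|\le\eps_\delta\,\delta^{1/2}|s-t|^{1/2}\qquad\text{for }s,t\in[0,1],\ |s-t|\le\delta .
\end{equation}

\subsection{Holomorphic approximation at all scales}

\begin{Lemma}\label{approx}
There are $\delta_0,K>0$, depending only on $N$, such that the following holds for small $\eta$. For each $\delta\in(0,\delta_0]$ there is a holomorphic function $Y_\delta$ on $\{|y-1|<\frac13\}$, with $|Y_\delta|\le K\eps_\delta$, such that
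\begin{equation}\label{avg}
-\int_{1-\delta}^{\bs}h\dot V\,ds=V(1-\delta)\,Y_\delta(y)+O(\delta^{\nu+1/2}\eps_\delta)
\end{equation}
for every $u_\mu$ of height $\bs\in(1-\delta,1]$ for which $y=\psi_*\xi(1-\delta)/\delta$ lies in this disc.
\end{Lemma}

\begin{proof}
Fix $\rho$ and $\Omega$ as in Lemma \ref{box}. We shall first decrease $\delta_0$, then choose $K\ge1$ large, and finally take $\eta$ small. Unless indicated, constants do not depend on $\delta_0$ or $K$. Let $D_\delta(y,z)$ be the value $D(1-\delta)$ for the solution of Lemma \ref{box}. It is holomorphic on $\cB$.

\step{Step 1}{The ground states almost annihilate $D_\delta$.}
Let $u_\mu$ have height $\bs\in(1-\delta,1]$, and let $1-\delta\le s<\bs$. Integrating by parts,
\begin{equation}\label{parts}
-\int_s^{\bs}h\dot V\,dt=\big(H(s)-H(\bs)\big)\dot V(s)+\int_s^{\bs}\big(H(t)-H(\bs)\big)\ddot V\,dt .
\end{equation}
By \eqref{top} and \eqref{osc}, this is $O(\delta^\nu\eps_\delta)$; note that $(\bs-t)^{\nu-3/2}$ is integrable. In the same way $\int_s^{\bs}hV\,dt=O(\delta^{\nu+1}\eps_\delta)$. Since $Q(\bs)=D(\bs)=0$, \eqref{QD} and Gronwall's inequality give $Q=O(\delta^\nu\eps_\delta)$ on $[1-\delta,\bs]$, and then
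\begin{equation}\label{Qreal}
Q(1-\delta)=-\int_{1-\delta}^{\bs}h\dot V\,ds+O(\delta^{\nu+1}\eps_\delta),\qquad D(1-\delta)=O(\delta^{\nu+1}\eps_\delta).
\end{equation}
By Lemmas \ref{close} and \ref{tail}, $u_\mu$ is decaying and $\mu\in\Omega$. Define $(y,z)$ by \eqref{data}. If $y\ge\frac12$, it follows that $(y,z)\in\cB$ and
\begin{equation}\label{real}
|z|\le C\eps_\delta,\qquad|D_\delta(y,z)|\le C\delta^{\nu+1}\eps_\delta .
\end{equation}
By \eqref{top} and continuity in $\mu$, every value $y\in[0.7,0.9]$ occurs.

\step{Step 2}{Comparison of the scales $\delta$ and $2\delta$.}
Let $2\delta\le\delta_0$ and $(y,z)\in\cB$. Let $(y',z')$ be the data \eqref{data} of the same solution with $2\delta$ in place of $\delta$. Put $V_0=V(1-\delta)$ and $V_1=V(1-2\delta)$.

By Lemma \ref{box}, $|2y'-y-1|\le\frac1{10}$. So $|y'-1|\le0.3$. Since $\operatorname{Re}(1/y)\ge\frac23$, we also get $2|y'|\ge1.4|y|$, and hence $|V_1|\ge1.4|V_0|$. On $[1-2\delta,1-\delta]$, system \eqref{ode2} gives $V^{(j)}=O(\delta^{\nu-j})$ for $j\le2$. Integrating by parts and using \eqref{osc}, we find $\int h\dot V=O(\delta^\nu\eps_\delta)$ and $\int hV=O(\delta^{\nu+1}\eps_\delta)$ on all subintervals. The first equation in \eqref{QD} now yields
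\begin{equation}\label{st1}
V_1z'=V_0\big(z+O(\delta|z|+\eps_\delta)\big).
\end{equation}
Thus $(y',z')\in\cB$ for small $\delta_0$ and $\eta$. The uniqueness in Lemma \ref{box} and the second equation in \eqref{QD} give
\begin{equation}\label{st2}
D_\delta(y,z)=D_{2\delta}(y',z')+V_0\,O(\delta|z|+\delta\eps_\delta).
\end{equation}

\step{Step 3}{For each $\delta\le\delta_0$ there are holomorphic functions $A_\delta$ and $Y_\delta$ such that, on $\cB$,}
\begin{equation}\label{claim}
D_\delta(y,z)=A_\delta(y,z)\,V_0\,\big(z-Y_\delta(y)\big),\qquad|A_\delta|\ge\delta^{1/2},\qquad|Y_\delta(y)|\le K\eps_\delta\ \text{ if }|y-1|\le\tfrac13 .
\end{equation}
Here $V_0=(\delta y/\psi_*)^\nu$. We use the following observation. Let $X$ be holomorphic on $\cB$, with $|X|\le\frac1{20}|z|+\beta$ and $\beta\le\frac\rho{20}$. By Rouch\'e's theorem, $z+X$ has exactly one zero $z=Y(y)$ for each $y$. Hence
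\begin{equation}\label{fact}
z+X(y,z)=A(y,z)\big(z-Y(y)\big),\qquad|Y|\le2\beta,\qquad|A|\ge\tfrac9{11},
\end{equation}
with $A$ and $Y$ holomorphic. The last bound holds for $|z|=\rho$, and so everywhere by the minimum modulus principle.

First let $\delta_0/2<\delta\le\delta_0$. Integrate by parts in the definition of $D$, and use \eqref{log}, \eqref{hold} and Lemma \ref{box}. This gives $D_\delta=(1-\delta)V_0(z+X)$ with $|X|\le C(\delta_0)\eps$. So \eqref{claim} follows from \eqref{fact} if $K\ge2C(\delta_0)$.

Now assume \eqref{claim} for $2\delta$. By \eqref{st1} and \eqref{st2},
\[
D_\delta(y,z)=A_{2\delta}(y',z')\,V_0\,(z+X),\qquad|X|\le C_1\big(\delta^{1/2}|z|+K\eps_\delta\big).
\]
Suppose that $C_1\delta_0^{1/2}\le\frac1{20}$ and $C_1K\eta\le\frac\rho{20}$. Then \eqref{fact} gives the factorization in \eqref{claim}, with
\[
|A_\delta|\ge\tfrac9{11}(2\delta)^{1/2}\ge\delta^{1/2},\qquad|Y_\delta|\le2C_1K\eps_\delta\quad\text{for }|y-1|\le\tfrac12 .
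\]
It remains to recover the constant $K$. At the points $(y,z)$ of Step 1, \eqref{real} and the factorization imply
\begin{equation}\label{near}
|z-Y_\delta(y)|\le C\delta^{1/2}\eps_\delta .
\end{equation}
Hence $|Y_\delta|\le C_2\eps_\delta$ on $[0.7,0.9]$, with $C_2$ independent of $K$. Apply the two-constants theorem in the disc $|y-1|<\frac12$ slit along this segment. There is an absolute constant $\kappa\in(0,1)$ such that, when $2C_1K\ge C_2$,
\[
|Y_\delta(y)|\le C_2^{\kappa}(2C_1K)^{1-\kappa}\eps_\delta\qquad\text{for }|y-1|\le\tfrac13 .
\]
This is at most $K\eps_\delta$ if $K$ is large. Thus \eqref{claim} holds for all $\delta\le\delta_0$, by induction. So does \eqref{near}, which together with \eqref{Qreal} gives \eqref{avg}.
\end{proof}

\subsection{Blow-up: proof of Proposition \ref{local}}

If the proposition is false, there is a sequence of nonlinearities, normalized as above, with $\eta\to0$. We omit the index and pass to subsequences freely.

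\step{Case 1}{$\ell$ is bounded away from $0$.}
By \eqref{hold} and \eqref{lower}, $H/\eps$ converges uniformly on $[0,1]$ to some $H_\infty\not\equiv0$ with $|H_\infty(s)|\le s^{p+1}$. Fix $\mu<\mu_*$. By Lemma \ref{close}, $\mu_1\to\mu_*$ and $u_\mu\to\omega_\mu$ locally uniformly. The convergence also holds in $L^{p+1}$, since $u_\mu$ is bounded in $E$. Lemma \ref{gs} and \eqref{GN} give
\[
\intRN H(\omega_\mu)\,dx=-\cI(\omega_\mu)\le0\le\cI_0(u_\mu)=\intRN H(u_\mu)\,dx .
\]
Dividing by $\eps$ and passing to the limit, we get $\intRN H_\infty(\omega_\mu)\,dx=0$. This contradicts Proposition \ref{liou}.

\step{Case 2}{$\ell\to0$.}
Fix $\theta\in(0,\frac18)$ and let $\delta=\ell/\theta\to0$. By \eqref{osc}, the functions
\[
t\mapsto\frac{H(1-\delta+\delta t)-H(1-\delta)}{\delta\eps_\delta},\qquad t\in[0,1],
\]
are $\frac12$-H\"older with constant $1$. So they converge uniformly to a function $\widetilde H$ with $|\widetilde H|\le1$. By \eqref{lower} and $\eps_\delta\le\eps\delta^{-1/2}$,
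\begin{equation}\label{rough}
|\widetilde H(1)-\widetilde H(1-\theta)|\ge\tfrac12\theta^{1/2}.
\end{equation}
By Montel's theorem, $Y_\delta/\eps_\delta$ converges locally uniformly in $|y-1|<\frac13$ to a holomorphic function $\widetilde Y$ with $|\widetilde Y|\le K$.

For $t\in(\frac23,1]$ apply \eqref{avg} to a ground state of height $1-\delta+\delta t$. Then $y\to t$. Divide by $(\delta/\psi_*)^\nu\eps_\delta$, and use \eqref{parts}, \eqref{top} and dominated convergence. We obtain
\[
t^\nu\widetilde Y(t)=\nu t^{\nu-1}\widetilde H(t)+\nu(\nu-1)\int_0^t\big(\widetilde H(\tau)-\widetilde H(t)\big)(t-\tau)^{\nu-2}d\tau=\Gamma(\nu+1)\,J^{\nu-1}\widetilde H(t).
\]
Thus $\Phi=J^{\nu-1}\widetilde H$ is bounded in $C([0,1])$ and in $C^{N+1}([\frac34,1])$ by constants depending only on $N$. Moreover $\widetilde H=(d/dt)^NJ^{\nu+1}\Phi$.

Use a fixed cut-off to split $\Phi$ into a $C^{N+1}$ part supported in $[\frac34,1]$ and a bounded part supported in $[0,\frac45]$. For the first part, let the derivatives fall on the function. For the second, let them fall on the kernel of $J^{\nu+1}$. This shows that $|\widetilde H'|\le C$ on $[\frac78,1]$, with $C$ independent of $\theta$. Then \eqref{rough} gives $\frac12\theta^{1/2}\le C\theta$, which is false for small $\theta$.\qed

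\section{Continuation: proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

We must still exclude ground states whose height lies beyond the range in which $h$ is known to vanish.

\begin{Lemma}\label{slide}
Assume $(*)$. If $h=0$ on $[0,\omega_\mu(0)]$, then $\cG_\mu=\{\omega_\mu\}$.
\end{Lemma}

\begin{proof}
Let $u\in\cG_\mu$. If $u(0)\le\omega_\mu(0)$, then $u=\omega_\mu$ by Kwong's theorem. Suppose that $u(0)>\omega_\mu(0)$, and for $0<\tau\le\mu$ set
\[
M_\tau(r)=\int_{|x|<r}(u^2-\omega_\tau^2)\,dx=\int_{|x|>r}(\omega_\tau^2-u^2)\,dx .
\]
We first show that for $\tau<\mu$ the function $M_\tau$ has no double zero $r>0$. At such a point $u(r)=\omega_\tau(r)$. Exchanging $u$ and $\omega_\tau$ outside the ball of radius $r$ then produces $v_1,v_2\in\cS_0$ with
\[
\cI(v_1)+\cI(v_2)=\cI(u)+\cI(\omega_\tau)=0 .
\]
By Lemma \ref{gs}(i), $v_1$ minimizes $\cI$ on $\cS_0$, so it solves \eqref{eq} with a single multiplier. But this multiplier equals $\mu$ on one side of the sphere and $\tau$ on the other, which is absurd.

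Fix $\tau_1<\mu$. We have $u>\omega_{\tau_1}$ near the origin. We have $u<\omega_{\tau_1}$ near infinity, because the exponential decay rates are $\sqrt\mu$ and $\sqrt{\tau_1}$. So $M_{\tau_1}>0$ outside a compact interval $I\subset(0,\infty)$. As $\tau$ decreases to $0$, $M_\tau(r)$ increases to $\int_{|x|<r}u^2dx$. Hence $M_\tau>0$ outside $I$ for all $\tau\le\tau_1$, and also on $I$ for small $\tau$. A first value $\tau\le\tau_1$ with $\min_IM_\tau=0$ would give a double zero. Therefore $M_{\tau_1}>0$ on $(0,\infty)$. Letting $\tau_1\to\mu$, we get $M_\mu\ge0$.

By the strict convexity of $t\mapsto t^{(p+1)/2}$,
\[
\frac2{p+1}\intRN(u^{p+1}-\omega_\mu^{p+1})\,dx>\intRN\omega_\mu^{p-1}(u^2-\omega_\mu^2)\,dx=-\int_0^\infty(\omega_\mu^{p-1})'M_\mu\,dr\ge0 .
\]
Since $\|\nabla u\|_2=\|\nabla\omega_\mu\|_2$, this gives $\cI_0(u)<0$, contradicting \eqref{GN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
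By (g1$'$) and Lemma \ref{gs}(iii), Proposition \ref{local} applies with some small $s_1$ and $\mu_1$. Hence
\[
\mu_0:=\sup\{\mu>0\mid h=0\text{ on }[0,\omega_\mu(0)]\}>0 .
\]
Suppose that $\mu_0<\infty$. By continuity there is $s_1>\omega_{\mu_0}(0)$ with $|h(s)|\le\eta_0s^p$ on $[0,s_1]$. By Lemma \ref{slide}, $\cG_\mu=\{\omega_\mu\}$ for all $\mu\le\mu_0$. By Lemma \ref{gs}(iii), there is then $\mu_1>\mu_0$ such that $u(0)\le s_1$ whenever $u\in\cG_\mu$ and $\mu\le\mu_1$. Proposition \ref{local} gives $h=0$ on $[0,\omega_{\mu_1}(0)]$, contradicting the definition of $\mu_0$. So $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\ub=0=\ob$, then $b\equiv0$ by \eqref{three}, and Theorem \ref{T2} applies. The converse is \cite[Lemma 4.4]{CGIT1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{T2}, $b\not\equiv0$. Together with \eqref{three} and $d=\ub$, this gives (ii). Then (iii) follows from the existence results recalled in the introduction. For (i), recall that $a$ is continuous and that its one-sided derivatives are masses of ground states \cite[Theorem 1.3]{CGT}; see also \cite{DST}. If all these masses were equal, $a(\mu)-m_1\mu$ would be affine. By the limits in \eqref{three} it would vanish identically, a contradiction.
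\end{proof}

\section{Condition (g2) cannot be removed: proof of Theorem \ref{T3}}\label{S7}

Let $N\ge5$, $0<\gamma<1$ and $\sigma=e^{-1/\gamma}$. In \eqref{ex} we have $h(s)=-s\varrho(s)$, where $\varrho(s)=s^{2-\gamma}/(\sigma^2+s^2)$. Conditions (g0) and (g1) hold because $3-\gamma>p$ and $\varrho(\infty)=0$. Suppose that \eqref{main} has positive solutions $(\mu,u)$ along a sequence $\gamma\to0$.

\step{Step 1}{$\mu\ge0$, and up to a translation $u$ is radial and nonincreasing, with $u(0)^{p-1}\ge\max\{\mu,\frac12\}$.}
The solution is classical and tends to $0$ at infinity. If $\mu<0$, then $-\Delta u\ge\frac{|\mu|}2u$ outside a compact set. This is impossible, as one sees by testing with the first Dirichlet eigenfunction of a large ball. So $\mu\ge0$.

Since $h$ is decreasing, $g'(s)\le ps^{p-1}$. Let $u^*$ be the reflection of $u$ in the boundary of a half-space, and let $w=(u-u^*)_+$ in that half-space. Testing with $w$, and using the H\"older and Sobolev inequalities, we get
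\[
\|\nabla w\|_2^2\le C\|u\|_{L^2(\{w>0\})}^{4/N}\|\nabla w\|_2^2 .
\]
So $w=0$ whenever $u$ has small mass on $\{w>0\}$. With this and the strong maximum principle, the moving plane method \cite{GNN} applies for every $\mu\ge0$. It gives the symmetry and the monotonicity.

Put $\bs=u(0)$. The Nehari and Pohozaev identities, together with \eqref{GN}, give
\[
0\le\cI_0(u)=\frac N4\intRN h(u)u-2H(u)\,dx;
\]
compare \cite[Theorem 1.7]{CGIT1}. Now $h(s)s-2H(s)=-\int_0^st^2\varrho'(t)\,dt<0$ for $0<s\le\sigma$, so $\bs>\sigma$. The equation at the origin gives $\bs^{p-1}\ge\mu+\varrho(\bs)$. Since $\varrho\ge\frac12$ on $[\sigma,1]$, the claim follows.

\step{Step 2}{Convergence to $W$ and uniform decay.}
The function $v=\bs^{-1}u(\bs^{-2/N}\cdot)\in\cS_0$ has height $1$ and solves
\[
-\Delta v+\hat\mu v=v^p+\theta k,\qquad k=\frac{v^2(v-v^{1-\gamma})}{\hat\sigma^2+v^2}+\frac{\hat\sigma^2v}{\hat\sigma^2+v^2}.
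\]
Here $\theta=\bs^{1-p-\gamma}$ and $\hat\mu=\bs^{1-p}\mu+\theta$ are positive and bounded, and $\hat\sigma=\sigma/\bs\le Ce^{-1/\gamma}$. The two terms of $k$ are bounded in absolute value by
\begin{equation}\label{kb}
\gamma v^{1-\gamma}|\log v|\qquad\text{and}\qquad\min\{v,\hat\sigma\},
\end{equation}
respectively. In particular $k\to0$ uniformly. Along a subsequence, $v$ converges locally uniformly to a positive radial $L^2$ solution of height $1$ of the pure power equation. As in Lemma \ref{close}, this solution is $W$, and $\hat\mu\to\mu_*$. Since the masses are equal and $v$ is monotone, $v\to W$ in $L^2\cap L^\infty$.

As $N\ge5$, we can fix $\beta\in(\frac N2,N-2)$. Put $c_\beta=\beta(N-2-\beta)\in(0,\frac{(N-2)^2}4)$. By monotonicity, $r^Nv(r)^2\le C\int_{|x|>r/2}v^2dx$. So there is $R$ such that eventually $v^{p-1}\le c_\beta r^{-2}$ for $r\ge R$. Since $h\le0$ and $\mu\ge0$, we have there
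\[
-\Delta v\le v^p\le c_\beta r^{-2}v,\qquad\text{while}\qquad-\Delta r^{-\beta}=c_\beta r^{-\beta-2}.
\]
Testing with $(v-(R/r)^\beta)_+$ in $\{r>R\}$ and using Hardy's inequality, we get $v\le(R/r)^\beta$.

Fix $c>0$ with $(1-c)\beta>\frac N2$. The quantities in \eqref{kb} are eventually at most $C\gamma v^{1-c}$ and $\hat\sigma^cv^{1-c}$, and $\hat\sigma^c/\gamma\to0$. By dominated convergence,
\[
k/\gamma\to W\log W\quad\text{in }L^2(\R^N).
\]

\step{Step 3}{Conclusion.}
The radial function $\zeta=(v-\omega_{\hat\mu})/(\theta\gamma)$ solves $(L+P)\zeta=k/\gamma$, with a radial potential $P$ tending to $0$ in $L^\infty$. Hence $\zeta\to L^{-1}(W\log W)$ in $L^2$. Since $v$ and $\omega_{\hat\mu}$ have the same mass, $\intRN\zeta(v+\omega_{\hat\mu})\,dx=0$. In the limit, using $L\Lambda=-W$, we find
\[
\intRN\Lambda W\log W\,dx=0 .
\]
On the other hand, $\intRN\omega_\mu^2\log\omega_\mu\,dx=\frac N2m_1\log\mu+\text{const}$. Differentiating at $\mu_*$ and using $\intRN W\Lambda\,dx=0$, we obtain
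\[
\intRN\Lambda W\log W\,dx=\frac{Nm_1}{4\mu_*}>0 .
\]
This contradiction proves Theorem \ref{T3}.\qed

\end{document}
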